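# Collapse of a light impurity in a highly polarized two-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state phase diagram of an impurity in a two-dimensional (2D) Fermi gas at large mass ratio $r=m_\uparrow/m_\downarrow$. We prove upper and lower bounds on the energy that hold in the thermodynamic limit, for zero-range interactions and any number of particle-hole excitations. They place the boundary of the polaron regime at $\ln(k_Fa_{2D})\simeq0.518\sqrt r$, with the constant fixed exactly by the Townes soliton. For weaker attraction, a single particle-hole pair gives the energy with vanishing relative error. For stronger attraction, the binding energy and the contact are exponentially large in $\sqrt r$, and the residue is exponentially small. We also prove that wave functions with a fixed number of particle-hole pairs miss this boundary.

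## I. Introduction

An impurity that attracts the atoms of a Fermi sea can either remain a polaron or bind some of them. In 2D, where the polaron has been observed with cold atoms [1], the outcome depends on the mass ratio $r$ and on the interaction parameter $\eta=\ln(k_Fa_{2D})$.

Parish and Levinsen [2] mapped out this phase diagram by comparing polaron [3], molecule and trimer wave functions. They also bracketed the equal-mass transition, assuming an ordering of successive variational corrections. Later work has used diagrammatic Monte Carlo [4], matrix product states [5], and wave functions with three particle-hole pairs [6]. Locating a boundary unconditionally requires a lower bound on the energy. To our knowledge, the published lower bounds that are uniform in the number of fermions require $r<0.82$ [7,8], and the recent equal-mass bound of Ref. [9] grows with that number.

The closest work on light impurities is that of Givois, Tononi and Petrov [10]. Using mean-field theory and its leading correction, they found that in vacuum a light atom binds $N$ heavy fermions when $r>1.074N^2$. The threshold cluster is a Townes soliton with an exponentially large binding energy. Self-trapping in a Fermi sea has also been studied with a Pekar functional for long-range forces [11].

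In this work we locate the boundary of the polaron regime at large $r$. Let $T$ be the positive radial solution of $\Delta T-T+T^3=0$ in the plane, let $2\beta=\int T^2\simeq11.70$, and define

$$\eta_c=\sqrt{\frac{\pi r}{2\beta}}\simeq0.518\sqrt r,\qquad \varepsilon=r^{-1/12}\ln r. \tag{1}$$

We prove that there is an absolute constant $C_0$ such that, for all sufficiently large $r$, the exact impurity energy satisfies

$$E=-\frac{r}{2\eta}\,E_F\,[1+O(\varepsilon)]\qquad\text{for }\eta\ge(1+C_0\varepsilon)\eta_c, \tag{2}$$

$$\ln(-E/E_F)=2(\eta_c-\eta)+O(\varepsilon\sqrt r)\qquad\text{for }\eta\le(1+C_0\varepsilon)\eta_c. \tag{3}$$

The errors are uniform in $\eta$, so these two formulas cover all interaction strengths.

The soliton that we use as a trial state is taken from Ref. [10], and the limit $\eta\to-\infty$ of Eq. (3) confirms the exponent predicted there. The main new step is the lower bound behind Eq. (2). It shows that in the presence of the Fermi sea no cluster, of any size or atom number, changes the leading polaron energy before $\eta_c$ is reached.

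The paper is organized as follows. Section II defines the model. Section III gives upper bounds on the energy and Sec. IV the lower bound. Section V combines them and treats the contact and residue. Section VI examines the particle-hole expansion, and Sec. VII concludes. Two appendices contain technical estimates.

## II. Preliminaries

We set $\hbar=2m_\uparrow=1$ and work on a torus of side $D$. With the impurity at $y$ and the fermions at $X=(x_1,\dots,x_N)$,

$$H=-r\Delta_y-\sum_i\Delta_i-(1+r)\sum_iU(x_i-y). \tag{4}$$

Here $U$ equals $U_0>0$ inside a disc of radius $R$ and vanishes outside. We fix $U_0$ by requiring that $(\Delta+U)f=0$ have a radial solution that is positive in the disc and obeys

$$f(s)=\alpha-\ln s\quad(s\ge R),\qquad \alpha=\ln(2e^{-\gamma_E}a_{2D}).$$

Since $(sf')'=-sUf$, we have $0\le-f'\le1/s$. Matching to $J_0(\sqrt{U_0}\,s)$ gives, as $R\to0$,

$$\frac{2}{U_0R^2}=\ln\frac1R+\alpha+\frac14+o(1). \tag{5}$$

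The limit $R\to0$ is our definition of the contact interaction. In the plane it yields the standard zero-range Hamiltonian [12], with dimer binding energy $(1+r)/a_{2D}^2$.

As in Ref. [2], fermion energies are measured from the chemical potential $\mu=E_F=k_F^2$. Thus

$$E=\inf\operatorname{spec}(H-\mu N)-\Omega_0,\qquad \Omega_0=\sum_k\min(k^2-\mu,0),$$

where the infimum runs over all $N$. We take $R\to0$ and then $D\to\infty$. Our bounds hold for both the upper and lower limits, so we need not assume that a limit exists. Changing the unit of length by a factor $\xi$ gives

$$E(\alpha,\mu)=\xi^{-2}E(\alpha-\ln\xi,\,\xi^2\mu). \tag{6}$$

When $\mu=1$, the density is $1/4\pi$ and $\alpha=\eta+0.116$. This shift is negligible in Eqs. (2) and (3).

The soliton and its derivatives decay exponentially, and $\int|\nabla T|^2=\int T^2=\frac12\int T^4$. It saturates the Gagliardo-Nirenberg inequality [13],

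$$\|\nabla\chi\|^2\|\chi\|^2\ge\beta\|\chi\|_4^4,\qquad\chi\in H^1(\mathbb R^2). \tag{7}$$

We also use the standard Poincaré, Sobolev and trace inequalities on squares and discs. By counting lattice points, the lowest $n$ Dirichlet or Neumann levels of a square $Q$ sum to $[2\pi n^2+O(n^{3/2})]/|Q|$.

Throughout, $C$ and $c$ denote positive absolute constants, and $r$ is large.

## III. Variational wave functions

Let $u(x)=f(|x|)/f(b)-1$ for $|x|<b$ and $u=0$ otherwise, where $b>R$ and $f(b)\ge1$. We consider

$$\Psi=F\,\varphi(y)\,\Phi(X),\qquad F=1+\sum_iu(x_i-y). \tag{8}$$

Here $\varphi$ is real, smooth and normalized. The normalized Slater determinant $\Phi$ is built either from plane waves or from Dirichlet eigenfunctions of disjoint squares. Its kinetic energy is $K_\Phi$ and its density is $\rho$.

Integrating by parts, square by square in the second case, gives

$$\langle\Psi|H-K_\Phi|\Psi\rangle=-r\int F^2|\Phi|^2\varphi\Delta\varphi+\int\varphi^2|\Phi|^2J,$$

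where $J=r|\nabla_yF|^2+\sum_i|\nabla_iF|^2-(1+r)F^2\sum_iU(x_i-y)$. Since $u\ge0$,

$$J\le(1+r)\sum_ij(x_i-y)+r\sum_{i\ne k}|\nabla u(x_i-y)||\nabla u(x_k-y)|,$$

with $j=|\nabla u|^2-U(1+u)^2$. The equation for $f$ gives $\int j=-2\pi/f(b)$.

We also have $u\le\ln(b/|x|)/f(b)$ and $|\nabla u|\le1/[|x|f(b)]$ in the disc $|x|<b$. As $R\to0$, it follows that $\int|x||j|\le Cb/f(b)^2$. The pair density of $\Phi$ is at most $\rho(x)\rho(x')$.

Therefore, if $\kappa=b^2\sup\rho/f(b)\le1$, then $1\le\|\Psi\|^2\le1+C\kappa$ and

$$\begin{aligned}\langle\Psi|H-K_\Phi|\Psi\rangle\le{}&r\|\nabla\varphi\|^2-g_b\int\rho\varphi^2\\&+Cr\left[\kappa\|\varphi\Delta\varphi\|_1+\frac{\kappa^2}{b^2}+\frac{Nb\,\|\nabla\varphi^2\|_\infty}{f(b)^2}\right],\end{aligned} \tag{9}$$

where $g_b=2\pi(1+r)/f(b)$.

### A. Polarons

Set $\mu=1$ and $b=1$. Let $\varphi$ be constant and let $\Phi$ be the Fermi sea. Then $\Psi$ contains at most one particle-hole pair, and Eq. (9) gives

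$$E\le-\frac r{2\alpha}\left(1-\frac C\alpha\right)\qquad(\alpha\ge C). \tag{10}$$

### B. Clusters

We first work in the plane, in units where $\alpha$ equals $\alpha_0=(1-\varepsilon)\eta_c$. Take $b=1/r$, so that $g_b$ is of order $\sqrt r$. Let $\varphi$ be $T$, cut off smoothly at radius $r$ and normalized. Up to exponentially small errors, $\|\nabla\varphi\|^2=1$ and $\int\varphi^4=1/\beta$.

Tile the plane with squares of side $h=r^{-1/8}$. In each square $Q$, fill the lowest

$$n_Q=\left\lfloor h^2\,\frac{g_b}{4\pi}\min_Q\varphi^2\right\rfloor$$

Dirichlet levels. Then $N$ and $\sup\rho$ are at most $C\sqrt r$, and

$$K_\Phi\le\frac{g_b^2}{8\pi\beta}+\frac{Cr^{3/4}}h,\qquad g_b\int\rho\varphi^2\ge\frac{g_b^2}{4\pi\beta}-Crh-\frac{C\sqrt r}{h^2}.$$

Since $\kappa\le Cr^{-2}$, the second line of Eq. (9) and the correction $K_\Phi(\|\Psi\|^2-1)$ are both $O(1)$. Hence

$$\langle\Psi|H|\Psi\rangle\le r\left[1-\frac{\eta_c^2}{(\alpha_0+\ln r)^2}\right]+Cr^{7/8}\le-\frac{\varepsilon r}2.$$

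Now return to $\mu=1$, and suppose $\alpha\le(1-2\varepsilon)\eta_c$. The cluster is rescaled by $\xi=e^{\alpha-\alpha_0}\le e^{-\varepsilon\eta_c}$. It fits in a disc of radius $1/4$ and has energy at most $-\varepsilon r/(4\xi^2)$.

We place the remaining fermions outside the concentric disc of radius $1/2$. Let $P_F$ project onto the Fermi sea. Let $0\le\theta\le1$ be a smooth function that vanishes on this disc and equals one outside the unit disc. The one-body density matrix $\theta P_F\theta$ lies between 0 and 1 and has grand energy at most $\Omega_0+C$. The same bound therefore holds for the exterior Dirichlet ground state. Antisymmetrizing that state with the cluster gives

$$E\le-e^{2(\alpha_0-\alpha)}\qquad\text{for }\alpha\le(1-2\varepsilon)\eta_c. \tag{11}$$

## IV. Lower bound on the energy

We now prove that, for a suitable $C_0$ and all $0<\mu\le1$,

$$E\ge-\frac r{2\alpha}(\mu+C\varepsilon)\qquad\text{for }\alpha\ge\alpha_1\equiv(1+C_0\varepsilon)\eta_c. \tag{12}$$

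We use the parameters

$$N_0=r^{1/3},\qquad\sigma=r^{-1/6},\qquad g=\frac{2\pi r}\alpha,\qquad\ell=\left\lceil r^{1/24}\sqrt\alpha\,\right\rceil.$$

The estimates in subsections A to C need only $\alpha\ge\eta_c$, so their constants do not depend on $C_0$.

### A. Separating the light and heavy motion

Adapting a device used for the dilute repulsive gas [14], we share the interaction between the two species and write $H=H_\downarrow(X)+H_\uparrow(y)$, with

$$H_\downarrow=r\Big[-\Delta_y-\sum_iU(x_i-y)\Big],\qquad H_\uparrow=\sum_i\big[-\Delta_i-U(x_i-y)\big].$$

Each term describes motion among fixed wells with the same $\alpha$ as the full problem. The split is exact, and no adiabatic approximation is made.

Choose a smooth partition of unity $\sum_\nu\theta_\nu(y)^2=1$ with $\sum_\nu|\nabla\theta_\nu|^2\le C/\ell^2$, where each $\theta_\nu$ is supported in a square of side $\ell/2$. By the localization formula

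$$\sum_\nu|\nabla(\theta_\nu\Psi)|^2=|\nabla\Psi|^2+\sum_\nu|\nabla\theta_\nu|^2|\Psi|^2,$$

we may confine the impurity to one such square $\Lambda'$ at a cost $Cr/\ell^2$.

Let $e(X)$ be the lowest Dirichlet eigenvalue of $H_\downarrow(X)$ in $\Lambda'$. It then suffices to bound $H_\uparrow(y)-\mu N+e(X)$ from below for each fixed $y\in\Lambda'$.

Let $\Lambda$ be the concentric square of side $\ell$. We describe a configuration $X$ by a local density and a smallest separation.

For the density, start from $\Lambda$ and divide every square containing more than $N_0$ atoms into four, repeating until no such square remains. This terminates for almost every $X$. If a final square $Q$ contains $n_Q$ atoms, set $\rho_X=n_Q/|Q|$ on $Q$.

For the separation, let $d_{ij}$ and $z_{ij}$ be the distance and midpoint of two atoms in $\Lambda$. With $\tau(z)=\min\{1,\operatorname{dist}(z,\partial\Lambda)\}$, set

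$$d=d(X)=\min\Big\{\frac1{10},\ \min_{i<j}\frac{d_{ij}}{\tau(z_{ij})}\Big\}.$$

Any two atoms of $\Lambda$ at distance at least 1 from $\partial\Lambda$ are then at least $d$ apart.

### B. The heavy atoms

We first remove the well at $y$. With $s=|x-y|$, define

$$w(x)=\frac{f(s)+s^2/2}{\alpha+1/2}\quad(s\le1),\qquad w(x)=1\quad(s>1).$$

For small $R$, this function is $C^1$, satisfies $w\ge1$, and obeys $(-\Delta-U)w\ge-(3/\alpha)\,w\,\mathbb 1_{s<1}$. Integrating by parts over $\Lambda$, or over the torus, gives

$$\int|\nabla(wv)|^2-U|wv|^2\ge\int w^2\Big(|\nabla v|^2-\frac3\alpha\mathbb 1_{s<1}|v|^2\Big). \tag{13}$$

The weight $w$ varies slowly. The function $f(\min\{s,1\})$ is nonincreasing, is at least $\alpha$, and has slope at most $1/s$ in magnitude. Hence, on any set $G$ of diameter $\delta_G$, there is a constant $m_G>0$ such that

$$1\le\frac w{m_G}\le1+\frac1\alpha\Big[\frac12+\ln\Big(1+\frac{\delta_G}s\Big)\Big]. \tag{14}$$

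Appendix A proves two one-body bounds. The first is

$$H_\uparrow(y)-\mu N\ge\Omega_0-C/\alpha. \tag{15}$$

The second is that the grand energy of free fermions outside $\Lambda$, with Neumann boundary conditions, is at least

$$\Omega_0+\frac{\mu^2\ell^2}{8\pi}-C\ell. \tag{16}$$

For the atoms inside $\Lambda$, write a normalized state as $\Phi(X)\prod_kw(x_k)$. By Eq. (13), their grand energy is at least $\mathcal K-\mu'\langle\int_\Lambda\rho_X\rangle$, where $\mu'=\mu+3/\alpha$ and

$$\mathcal K=\int\prod_kw(x_k)^2\sum_{i:\,x_i\in\Lambda}|\nabla_i\Phi|^2.$$

We bound $\mathcal K$ by local exclusion [15] on a tree of squares [16]. Here the tree depends on the configuration, and we keep the sharp Thomas-Fermi constant.

Moving each atom within its own final square, or within the exterior of $\Lambda$, leaves the tree unchanged. Configuration space therefore splits into product cells on which the tree is fixed. On each cell, $\Phi$ is antisymmetric in the atoms of each square $Q$. Those atoms contribute at least $\sum_{j\le n_Q}\lambda_j^w$, where $\lambda^w_j$ are the Neumann levels of the form $\int_Qw^2|\nabla v|^2$ in $L^2(Q,w^2dx)$.

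Equation (14) and the Hölder and Sobolev inequalities give

$$m_Q^{-2}\int_Qw^2|v|^2\le\int_Q|v|^2+\frac C\alpha\int_Q\big(|v|^2+|Q||\nabla v|^2\big).$$

Let $\lambda_j$ be the unweighted levels, for which $|Q|\lambda_j\le Cj$. The min-max principle then yields

$$\lambda_j^w\ge\frac{\lambda_j}{1+C(1+|Q|\lambda_j)/\alpha}\ge(1-C\sigma)\lambda_j\qquad(j\le N_0).$$

Thus each square contributes at least $(1-C\sigma)(2\pi n_Q^2-CN_0^{3/2})/|Q|$.

To sum the errors, call a divided square *last* if none of its four parts is divided. Last squares $Q'$ are disjoint and satisfy $\int_{Q'}\rho_X^2\ge N_0^2/|Q'|$. Every divided square contains a last one, and the inverse areas of the squares containing $Q'$ sum to at most $4/(3|Q'|)$. Each final square other than $\Lambda$ is a quarter of a divided square. Therefore

$$\sum_{Q\text{ final}}\frac1{|Q|}\le\frac1{\ell^2}+\frac{64}{3N_0^2}\int_\Lambda\rho_X^2.$$

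Since $N_0^{-1/2}=\sigma$ and $N_0^{3/2}\le C\ell^2$, we obtain

$$\mathcal K\ge2\pi(1-C\sigma)\Big\langle\int_\Lambda\rho_X^2\Big\rangle-C. \tag{17}$$

Appendix B gives a second bound, which controls close pairs:

$$\mathcal K\ge c\langle d^{-2}\rangle-C. \tag{18}$$

We combine Eqs. (17) and (18) with weights $1-\sigma$ and $\sigma$, and add Eq. (16). Using $\ell\le\sigma\ell^2$, we find

$$H_\uparrow(y)-\mu N\ge\Omega_0+\frac{\mu^2\ell^2}{8\pi}-C\sigma\ell^2+\int_\Lambda\big(A\rho_X^2-\mu'\rho_X\big)+\frac{c\sigma}{d^2}, \tag{19}$$

with $A=2\pi(1-C\sigma)$.

### C. The impurity

We show that for every $n\ge0$,

$$e(X)\ge-g'n-\frac{g'^2}{4\beta r'}\int_\Lambda(\rho_X-n)_+^2-\frac{CrN_0}{\alpha^5d^2}, \tag{20}$$

where $g'=(1+\varepsilon)g$ and $r'=(1-C\varepsilon)r$.

Only atoms within distance 1 of $\Lambda'$ enter $e(X)$, and in this subsection $i$ runs over these atoms. They are at least $d$ apart. Put $b=d/4$.

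If $b<R$, at most $CR^2/d^2$ wells overlap at any point, so $e(X)\ge-CrU_0R^2/d^2$. Since $U_0R^2\to0$, Eq. (20) holds for small $R$, uniformly in $X$.

If $b\ge R$, we remove the wells in the manner of Dyson [17]. For $\varphi\in H^1_0(\Lambda')$, write $\varphi=F\chi$, where $F=1+\sum_iu(x_i-y)$ and $u$ has range $b$. The discs $B(x_i,b)$ are disjoint, so integration by parts gives

$$\frac1r\langle\varphi|H_\downarrow|\varphi\rangle=\int F^2|\nabla\chi|^2-\frac{2\pi}{f(b)}\sum_iM_i\ \ge\ \|\nabla\chi\|^2-\frac{2\pi}\alpha\sum_iM_i. \tag{21}$$

Here $M_i$ is the mean of $|\chi|^2$ on the circle $\partial B(x_i,b)$. Also $\|\chi\|\le\|\varphi\|$, since $F\ge1$.

Next, divide the final squares further until all sides are at most $\alpha^2d$. The density $\rho'$ averaged over these refined squares obeys

$$\rho'\le\rho_X+\frac{4N_0}{\alpha^4d^2}. \tag{22}$$

The refined square $Q_i$ containing $x_i$ has side greater than $b$. This is clear if it arose in the refinement. Otherwise its parent contains two atoms, so the parent has side at least $d/\sqrt2$. We can therefore choose a dyadic subsquare $q_i\subset Q_i$ that contains $x_i$ and has side in $(b/2,b]$.

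Write $\chi_q$ for the mean of $\chi$ over a square $q$. The trace and Poincaré inequalities bound the mean of $|\chi-\chi_{q_i}|^2$ on the circle by $C\int_{B(x_i,2b)}|\nabla\chi|^2$. The discs $B(x_i,2b)$ are also disjoint.

Passing from $q_i$ to $Q_i$ takes at most $C\ln\alpha$ doublings. By the Poincaré inequality, each doubling changes the mean by at most $C\|\nabla\chi\|_{L^2(Q_i)}$. Since each $Q_i$ holds at most $N_0$ atoms, and $|\chi_{Q_i}|^2$ is at most the mean of $|\chi|^2$ over $Q_i$,

$$\sum_iM_i\le(1+\varepsilon)\int\rho'|\chi|^2+\frac{CN_0\ln^2\alpha}{\varepsilon}\|\nabla\chi\|^2. \tag{23}$$

For $\alpha\ge\eta_c$ we have $N_0\ln^2\alpha/\alpha\le C\varepsilon^2$. Equations (21) and (23) thus give

$$\langle\varphi|H_\downarrow|\varphi\rangle\ge r'\|\nabla\chi\|^2-g'\int\rho'|\chi|^2.$$

For any $W\in L^2$, Eq. (7) and the Cauchy-Schwarz inequality give Keller's bound [18],

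$$r'\|\nabla\chi\|^2-\int W|\chi|^2\ge-\frac{\|W\|^2}{4\beta r'}\|\chi\|^2.$$

We apply it with $W=g'(\rho_X-n)_+$. Together with Eq. (22) and $\|\chi\|\le\|\varphi\|$, this proves Eq. (20).

### D. The total energy

Let $t=\alpha_1^2/\alpha^2\le1$. We apply Eq. (19) to a fraction $t$ of $H_\uparrow-\mu N$ and Eq. (15) to the rest. We then add Eq. (20) with $n=\mu'/2A$.

Since $g^2/(4\beta r)=2\pi\eta_c^2/\alpha^2$, we can fix $C_0$ so large that

$$\frac{g'^2}{4\beta r'}\le tA. \tag{24}$$

This is where the threshold $\eta_c$ enters. The density-dependent terms are now bounded by

$$t\int_\Lambda\Big[A(\rho_X-n)^2-An^2-A(\rho_X-n)_+^2\Big]\ge-tAn^2\ell^2\ge-t\ell^2\Big(\frac{\mu^2}{8\pi}+C\sigma\Big).$$

The term $t\mu^2\ell^2/8\pi$ cancels the one from Eq. (19). The total coefficient of $d^{-2}$ is $ct\sigma-CrN_0/\alpha^5$, which is positive because $\alpha^3\gg\sqrt r$. Restoring the localization cost, we have

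$$E\ge-g'n-C\Big(\frac r{\ell^2}+t\sigma\ell^2+\frac1\alpha\Big).$$

Each term in parentheses is at most $Cr^{11/12}/\alpha$, and $g'n\le(r/2\alpha)(\mu+C\varepsilon)$. This proves Eq. (12).

## V. Phase diagram

Set $\mu=1$. For $\alpha\ge\alpha_1$, the bounds (10) and (12) give Eq. (2).

For $\alpha<\alpha_1$, use the scaling (6) with $\xi=e^{\alpha-\alpha_1}$. The rescaled chemical potential $\xi^2$ is below one, so Eq. (12) applies and gives

$$-E\le C\sqrt r\,e^{2(\alpha_1-\alpha)}.$$

Equation (11) supplies the matching bound for $\alpha\le(1-2\varepsilon)\eta_c$. In the remaining window, Eq. (10) gives $-E\ge1$. This proves Eq. (3).

In the $(\eta,r)$ plane, the polaron regime therefore ends on the parabola

$$r=\frac{2\beta}\pi\,\eta^2\,[1+o(1)]\simeq3.72\,\eta^2\qquad(\eta\to\infty).$$

For comparison, the undressed molecule of Ref. [2] unbinds at $\eta=\ln[(1+r)/\sqrt r]\simeq\frac12\ln r$. The true boundary lies at parametrically weaker attraction.

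The boundary is also visible in the ground state itself. Let $V=(1+r)\sum_iU(x_i-y)$, and for any ground state $\Psi$ define $\mathcal C=\langle V\rangle/\ln(1/R)$. This is Tan's contact, normalized to equal $\partial E/\partial\eta$.

Use $\Psi$ as a trial state at $\eta\pm\delta$, with $\delta>0$. By Eq. (5), as $R\to0$,

$$\frac{E(\eta+\delta)-E(\eta)}\delta\le\mathcal C\le\frac{E(\eta)-E(\eta-\delta)}\delta.$$

On the polaron side we take $\delta=\sqrt\varepsilon\,\eta$. On the other side we take $\delta=\sqrt\varepsilon\,\eta_c$ for the lower bound and $\delta=1$ for the upper bound. Equations (2) and (3) then yield

$$\mathcal C=\frac{r}{2\eta^2}E_F\,[1+O(\sqrt\varepsilon)]\qquad\text{for }\eta\ge(1+2\sqrt\varepsilon)\eta_c,$$

$$\ln(\mathcal C/E_F)=2(\eta_c-\eta)+O(\varepsilon\sqrt r)\qquad\text{for }\eta\le(1-\sqrt\varepsilon)\eta_c.$$

Thus the contact rises only to $(\beta/\pi)E_F\simeq1.86E_F$ as the boundary is approached. Beyond the boundary it is exponentially large.

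Finally, let $\Psi_0$ be the non-interacting ground state and $Z=|\langle\Psi_0|\Psi\rangle|^2$ the residue. The Schrödinger equation gives $E\langle\Psi_0|\Psi\rangle=-\langle\Psi_0|V|\Psi\rangle$. By Eq. (5), $\langle\Psi_0|V|\Psi_0\rangle\ln(1/R)\to(1+r)E_F/2$. The Cauchy-Schwarz inequality then gives, for $\eta\le(1-\sqrt\varepsilon)\eta_c$,

$$Z\le\frac{(1+r)E_F\,\mathcal C}{2E^2}\le e^{-2(\eta_c-\eta)+C\varepsilon\sqrt r}.$$

## VI. Accuracy of the variational approach

The state in Sec. III A belongs to the Chevy ansatz [3]. By Eq. (2), that ansatz has relative error $O(\varepsilon)$ throughout the polaron regime.

Beyond the boundary, no fixed number of particle-hole pairs is enough. Let $\eta_c/2\le\eta\le\eta_c$, and consider any normalized state with at most $m\le c\sqrt r/\ln^2r$ atoms outside the Fermi sea. We show that

$$\langle H-\mu N\rangle-\Omega_0\ge-C\sqrt r\,E_F. \tag{25}$$

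Set $\mu=1$. For any $z>0$,

$$U\le(1+z)P_F^\perp UP_F^\perp+(1+1/z)P_FUP_F.$$

Choose $z$ so that $(1+z)U$ is the well with parameter $\alpha/2$. Equation (5) gives $z\ln(1/R)\to\alpha/2$.

The last term lowers the energy by at most $(1+r)(1+1/z)\operatorname{tr}P_FUP_F$, which tends to $(1+r)/\alpha\le C\sqrt r$. The free grand energy of the modes inside the sea is at least $\Omega_0$. The chemical potential term of the outer atoms is at least $-m$. What remains is the Hamiltonian (4) with parameter $\alpha/2$ and at most $m$ atoms, restricted to a subspace.

That Hamiltonian is bounded below by $-C$. To see this, repeat Sec. IV with $\ell=\lceil\alpha^2\rceil$, so that the localization cost is $O(1)$. Equations (13) and (18) give $H_\uparrow\ge c/d^2-C$.

For the impurity, divide all of $\Lambda$ into dyadic squares of side in $(\alpha^2d/2,\alpha^2d]$. The proof of Eq. (23) applies with $N_0$ replaced by $m$ and $\varepsilon$ by 1. Since $m\ln^2\alpha/\alpha$ is small, the gradient term in Eq. (21) stays nonnegative, and $e(X)\ge-Crm/(\alpha^5d^2)$. The term $c/d^2$ absorbs this, which proves Eq. (25).

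At $\eta=\lambda\eta_c$ with fixed $\frac12\le\lambda<1$, the exact binding energy is $E_F\,e^{2(1-\lambda)\eta_c+o(\sqrt r)}$. The polaron, molecule and trimer wave functions of Refs. [2,6] therefore underestimate it by an exponentially large factor. So does any extension to a fixed higher order.

## VII. Concluding remarks

We have located the boundary of the polaron regime at large mass ratio and obtained the leading behavior of the energy on both sides. The argument assumes nothing about the ground state or about the convergence of an expansion. Both the upper and lower bounds lead to the same threshold, because the Townes soliton saturates Eq. (7).

The result is asymptotic. We have not computed the constants, and $\varepsilon$ decreases slowly, so we give no numerical bounds for present atomic mixtures or for equal masses. The boundary becomes sharp on the scale $\sqrt r$ as $r\to\infty$. Whether it is a true transition or a narrow crossover at finite $r$ remains open, as does its fate at a finite density of impurities.

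## Appendix A: One-body bounds

Let $W\ge0$ be a potential on the torus with $W\le-\frac14\Delta+3$ as quadratic forms. Then every density matrix $0\le\gamma\le1$ obeys

$$\operatorname{tr}(-\Delta-\mu-W)\gamma\ge\Omega_0-C\int W. \tag{A1}$$

This is a crude relative of the positive-density Lieb-Thirring inequality [19].

To prove it, let $P$ project onto $k^2\le14$, and use $W\le2PWP+2P^\perp WP^\perp$. Since $\mu\le1$, we have $P^\perp(-\Delta-\mu-2W)P^\perp\ge0$. The negative eigenvalues of $P(-\Delta-\mu)P$ sum to $\Omega_0$, and $\operatorname{tr}PWP\le C\int W$. This gives Eq. (A1).

For Eq. (15), put $\gamma'=w^{-1}\gamma w^{-1}$, which lies between 0 and 1. Equation (13) and $w\ge1$ give

$$\operatorname{tr}(-\Delta-U-\mu)\gamma\ge\operatorname{tr}(-\Delta-\mu-W)\gamma',$$

where

$$W=\mu(w^2-1)+\frac3\alpha w^2\mathbb 1_{s<1}\le\frac C\alpha(1+\ln^2s)\mathbb 1_{s<1}.$$

The $L^1$ and $L^2$ norms of $W$ are at most $C/\alpha$. The Sobolev inequality verifies the hypothesis of Eq. (A1), and Eq. (15) follows.

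For Eq. (16), let $S$ be the frame of $4\ell+4$ unit squares around $\Lambda$. Outside $\Lambda$, let $p$ be the smaller of 1 and the maximum-norm distance to $\Lambda$. Set $\theta_1=\sin(\pi p/2)$ and $\theta_2=\cos(\pi p/2)$, so that $|\nabla\theta_1|^2+|\nabla\theta_2|^2\le3\cdot\mathbb 1_S$.

For $0\le\gamma\le1$ on the exterior, the localization formula gives

$$\operatorname{tr}(-\Delta_{\rm Neu}-\mu)\gamma\ge\operatorname{tr}(-\Delta-\mu-3\cdot\mathbb 1_S)\,\theta_1\gamma\theta_1+\operatorname{tr}(-\Delta_{\rm Neu}-4)\,\theta_2\gamma\theta_2.$$

The last term is supported in $S$. It is at least $-C\ell$, by Neumann decoupling of the unit squares.

For the first term, extend $\theta_1\gamma\theta_1$ by zero and add to it the Dirichlet Fermi sea of $\Lambda$. The sum lies between 0 and 1, and the added part has grand energy at most $-\mu^2\ell^2/8\pi+C\ell$. Applying Eq. (A1) with $W=3\cdot\mathbb 1_S$ to the sum proves Eq. (16).

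## Appendix B: Close pairs

Equation (18) is a weighted, local version of the nearest-neighbor and Hardy inequalities for fermions [20,21]. Call a pair in $\Lambda$ *isolated* if $d_{ij}\le\tau(z_{ij})/10$ and at most 36 other atoms lie within $2d_{ij}$ of $z_{ij}$.

If $d<1/10$, the pair that attains $d$ is isolated. Indeed, $\tau\ge0.8\,\tau(z_{ij})$ throughout the disc $B(z_{ij},2d_{ij})$. By minimality, the atoms in that disc are at least $0.8\,d_{ij}$ apart. Comparing areas shows that there are at most $(2.4/0.4)^2=36$ of them. Since $d_{ij}\le d$ for this pair,

$$d^{-2}\le100+\sum_{\text{isolated}}d_{ij}^{-2}. \tag{B1}$$

Each atom belongs to at most 37 isolated pairs. To see this, let $j$ be the most distant partner of atom $i$. All its other partners lie within $\frac32d_{ij}$ of $z_{ij}$, so there are at most 36 of them.

Now rotate an isolated pair about its midpoint by an angle $\omega$, keeping the other atoms fixed. The pair stays isolated and remains in $\Lambda$. Antisymmetry gives $\Phi(\omega+\pi)=-\Phi(\omega)$, and hence

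$$\sup_\omega|\Phi|^2\le C\int_0^{2\pi}|\partial_\omega\Phi|^2d\omega,\qquad|\partial_\omega\Phi|^2\le\frac{d_{ij}^2}2\big(|\nabla_i\Phi|^2+|\nabla_j\Phi|^2\big).$$

Apply Eq. (14) to the circle $G$ traced by the pair. Wherever $y$ lies, $s\ge c\,d_{ij}|\omega-\omega_0|$ for some $\omega_0$ and all $|\omega-\omega_0|\le\pi$. The weight $w(x_i)^2w(x_j)^2$ is therefore at least $m_G^4$, and its angular integral is at most $Cm_G^4$. It follows that

$$\int d\omega\,w(x_i)^2w(x_j)^2\frac{|\Phi|^2}{d_{ij}^2}\le C\int d\omega\,w(x_i)^2w(x_j)^2\big(|\nabla_i\Phi|^2+|\nabla_j\Phi|^2\big).$$

We multiply by the remaining weights, integrate over the configurations in which the pair is isolated, and sum over pairs. Each gradient occurs at most 37 times, so the right side is at most $C\mathcal K$. With Eq. (B1), this proves Eq. (18).
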